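\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Roman{theorem}}
\newtheorem{theoremext}{Theorem}
\renewcommand{\thetheoremext}{\Alph{theoremext}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{claims}{\begin{enumerate}[topsep=2pt,itemsep=1pt,leftmargin=8mm,label=\textnormal{\textbf{(\alph*)}}]}{\end{enumerate}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MS}{\mathbb{S}^3}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the factorization theorem\\ for bivariate quaternionic polynomials}
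\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frischauf, Lubbes and Schr\"ocker recently determined when a bivariate quaternionic polynomial has a univariate linear left or right factor. We prove their theorem in a few lines from division with remainder, and the proof covers factors of every degree. We also shorten the proof of their application to surfaces with two circles through a general point. In particular, explicit formulas replace the N\'eron--Severi lattices in the classification of the quartic products of circles.

\medskip\noindent
{\bf Keywords:} quaternionic polynomials, greatest common right divisor, celestial surfaces, Darboux cyclides

\noindent
{\bf MSC2010:} 12D05, 51B10, 14J26
\end{abstract}

\tableofcontents

\section{Introduction}

Frischauf, Lubbes and Schr\"ocker \cite{FLS} answer two questions.
\begin{enumerate}[itemsep=0pt]
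\item \emph{When can a linear factor in one variable be split off a quaternionic polynomial in two variables?}
\item \emph{Which surfaces are, up to M\"obius transformations, sums or quaternionic products of two circles?}
\end{enumerate}
Their main result is the answer to the first question. We give a one-paragraph proof of a stronger statement (Theorem~\ref{thm:fct}), which uses no outside results.

We then simplify the proof of their answer to the second question (Theorem~\ref{thm:c}). As in \cite{FLS}, its starting point is a published theorem of Schicho and Lubbes, which includes Theorem~\ref{thm:c}(a) and which we do not reprove.

\subsection{State of the art}

The proof of the factorization theorem in \cite[\S2]{FLS} passes through the existence and uniqueness of univariate factorizations, the rulings of the null quadric, the ``abc-Lemma'' and the ``AB-Lemma''. The AB-Lemma gives a common linear factor for a pair of coefficients, and uniqueness shows that these factors agree. Li, Schr\"ocker, Skopenkov and Scharler \cite[Lemma~2]{LSSS} prove the AB-Lemma directly by repeated division. Inserting their proof gives the shortest earlier route that we know.

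Our factor is a greatest common right divisor in the sense of Ore \cite{Ore}. This idea is not new. It occurs in \cite[Lemma~2]{LSSS}, and Li, Schicho and Schr\"ocker \cite[Lemma~3]{LSS} use it to factor a single univariate polynomial. Both papers find the norm of the divisor by examining irreducible quadratic factors. We find it by multiplying the B\'ezout identity by its conjugate. This treats all coefficients at once, with no lemma, induction or case distinction.

Theorem~\ref{thm:c}(b) is essentially due to Skopenkov and Krasauskas \cite{SK}, who also settled the factorization problem for polynomials of degree one in one variable. Lubbes \cite{L24} used divisor classes to prove the ``only if'' part of~(c), the case of ring cyclides, and the claim $d\neq4$ in~(d). He conjectured the rest of~(c). That conjecture is confirmed in \cite{FLS}, again with divisor classes. Our proof does not depend on \cite{FLS}, \cite{L24} or \cite{SK}. It keeps several ideas of \cite{FLS}, which we indicate where they occur.

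\subsection{The factorization theorem}

Let $\HH$ be the real quaternions, with basis $1,\qi,\qj,\qk$, and let $\HH[s,t]$ be the polynomial ring in central variables $s$ and $t$. Degrees add under multiplication, so there are no zero divisors. Conjugating the coefficients of $Q$ gives $Q^*$. We have $(UV)^*=V^*U^*$, and the \emph{norm} $QQ^*=Q^*Q$ is a real polynomial. For a scalar polynomial $P$, the notation $P\mid Q$ means that $P$ divides the four components of $Q$. If these components have no non-constant common divisor, then $Q$ is \emph{primitive}.

\begin{theorem}\label{thm:fct}
Suppose that $Q=\sum_i Q_i\,s^i$ is primitive, where $Q_i\in\HH[t]$, and that $P\in\R[t]$ is monic.
\begin{claims}
\item $P$ divides every $Q_iQ_j^*$ if and only if $Q=\tQ G$ for some $\tQ\in\HH[s,t]$ and some monic $G\in\HH[t]$ with $GG^*=P$.
\item $P$ divides every $Q_i^*Q_j$ if and only if $Q=G\tQ$ for some $\tQ\in\HH[s,t]$ and some monic $G\in\HH[t]$ with $GG^*=P$.
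\end{claims}
\end{theorem}

If $P$ is quadratic, then $G=t-h$ with $h\in\HH$, and this is exactly \cite[Theorem~I]{FLS}.

\subsection{Application to celestial surfaces}

Surfaces are real, algebraic and irreducible, and their real points are Zariski dense. Let $S^3\subset\HH$ be the unit sphere and let $\mu(x):=(x_1,x_2,x_3)/(1-x_4)$ be its stereographic projection. For circles $A,B\subset\R^3$ and $C,D\subset S^3$, we write $A+B$ and $C\cdot D$ for the Zariski closures of the pointwise sum and product.

Given a surface $Z\subset\R^3$, consider the Zariski closure of $\mu^{-1}(Z)$. Let $d$ be its degree and let $\lambda$ be the number of its circles through a general real point. We call $Z$ \emph{celestial} if $\lambda\geq2$. When $d=4$, the surface $Z$ is
\begin{itemize}[itemsep=0pt]
\item a \emph{ring cyclide} if $\lambda=4$ and the closure has no real singular point,
\item a \emph{Perseus cyclide} if $\lambda=5$ and the closure has no real singular point,
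\item a \emph{CH1 cyclide} if $\lambda=3$ and $Z$ is M\"obius equivalent to a one-sheeted hyperboloid of revolution.
\end{itemize}

\begin{theorem}[{\cite[Theorem~II]{FLS}}]\label{thm:c}
The following hold for every celestial surface $Z\subset\R^3$.
\begin{claims}
\item Either $d=2$, or $d=4$ and $\lambda\leq6$, or $d=8$ and $\lambda=2$.
\item For $d\neq4$, the surface $Z$ is M\"obius equivalent to a sum $A+B$ or to a projected product $\mu(C\cdot D)$ of circles.
\item For $d\neq8$, the surface $Z$ is M\"obius equivalent to a projected product of circles exactly when it is a ring, Perseus or CH1 cyclide.
\item If $Z$ is a sum of circles, then $d\neq4$ and $Z$ is not M\"obius equivalent to a projected product of circles.
\end{claims}
\end{theorem}

\subsection{Overview}

The whole proof of Theorem~\ref{thm:fct} is in \S\ref{sec:fct}. The other sections concern Theorem~\ref{thm:c}. In \S\ref{sec:model} we fix the projective model and state two published theorems. Surfaces of degree eight are decomposed in \S\ref{sec:8}. In \S\ref{sec:coord} we determine which sums and products lie on a second quadric, and in \S\ref{sec:4} we identify the resulting cyclides. The pieces are assembled in \S\ref{sec:proof}.

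\section{Univariate factors of bivariate polynomials}\label{sec:fct}

\begin{proof}[Proof of Theorem~\ref{thm:fct}]
(a) If $Q=\tQ G$ and $GG^*=P$, then $Q_i=\tQ_iG$ for all $i$, so that $Q_iQ_j^*=P\,\tQ_i\tQ_j^*$.

Conversely, suppose that $P$ divides every $Q_iQ_j^*$. In the left ideal of $\HH[t]$ generated by $P$ and the $Q_i$, choose a monic element
\[
G=UP+\sum_i U_iQ_i
\]
of least degree. By division with remainder, every element of this ideal is a left multiple of $G$. Hence $Q=\tQ G$ and $P=FG$ for some $\tQ\in\HH[s,t]$ and $F\in\HH[t]$. Since $P$ is real,
\[
GG^*\equiv\sum_{i,j}U_i\,Q_iQ_j^*\,U_j^*\equiv0\pmod P.
\]
Thus $G^*G=RP=RFG$ for a monic $R\in\R[t]$. Cancelling $G$ gives $G^*=RF$. So $R$ divides $G$, and therefore $Q$. As $Q$ is primitive, $R=1$ and $GG^*=P$.

(b) Apply (a) to $Q^*$ and conjugate.
\end{proof}

\section{The projective model}\label{sec:model}

Equip $\C^5$ with the bilinear form $\ip xy:=-x_0y_0+x_1y_1+\dots+x_4y_4$, and let $\MS\subset\PP^4$ be the quadric $\ip xx=0$. We identify its real points with $S^3$ by setting $x_0=1$. M\"obius transformations are induced by the real linear isometries of the form. The center of $\mu$ is $o:=(1:0:0:0:1)$. The \emph{model} of a surface in $S^3$ is its Zariski closure in $\MS$, and the model of $Z\subset\R^3$ is that of $\mu^{-1}(Z)$. Points and lines are complex unless they are called real.

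The quadric $\MS$ contains no plane, because the form is non-degenerate. Two distinct real points of $\MS$ are never orthogonal, so $\MS$ contains no real line.

A \emph{biquadratic morphism} $\PP^1\times\PP^1\to\PP^4$ is given by five forms of bidegree $(2,2)$ without a common zero. It is \emph{real} if the forms are. We write it in affine parameters and allow the value~$\infty$. A \emph{fiber} is a curve in $\PP^1\times\PP^1$ on which one parameter is constant.

\begin{theoremext}[Schicho \cite{Sch}, Lubbes {\cite[Theorems~1 and~3]{L21}}]\label{thm:A}
Every celestial surface in $\R^3$ satisfies Theorem~\ref{thm:c}(a). If $d=8$, then its model is the image of a real biquadratic morphism.
\end{theoremext}

\begin{theoremext}[Klein, see {\cite[Exercise~II.6.5(d)]{Har}}]\label{thm:B}
An irreducible surface of degree $d$ in $\MS$ is the complete intersection of $\MS$ with a hypersurface of degree $d/2$.
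\end{theoremext}

\section{Biquadratic morphisms}\label{sec:8}

This section proves Proposition~\ref{prp:8}, which decomposes the surfaces of degree eight. Three ideas come from \cite[\S\S4--6]{FLS}: the choice of $p$ in Lemma~\ref{lem:line}, the hyperplane through four lines, and the use of a base point to exclude interleaved factors.

We write $\ii\in\C$ for the scalar imaginary unit, and put $\sigma:=s^2+1$ and $\tau:=t^2+1$. Recall that $\HH\otimes\C$ is the algebra of complex $2\times2$ matrices. The norm becomes the determinant, and $h^*$ becomes the adjugate of $h$.

\begin{lemma}\label{lem:split}
Let $Q=\sum_iQ_is^i\in\HH[s,t]$ be primitive, and suppose that the norm vanishes on the complex span of the $Q_i(\ii)$. Then $Q$ has a linear left or right factor in $\HH[t]$ of norm $\tau$.
\end{lemma}

\begin{proof}
In a linear space of singular $2\times2$ matrices, the non-zero elements all have the same kernel or all have the same image. (These are the two rulings of the quadric $\det=0$.) Passing from a matrix of rank one to its adjugate exchanges kernel and image. Hence all $Q_iQ_j^*$ vanish at $\ii$, or all $Q_i^*Q_j$ do. Now apply Theorem~\ref{thm:fct} with $P=\tau$.
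\end{proof}

\begin{lemma}\label{lem:line}
If $\varphi\colon\PP^1\times\PP^1\to\MS$ is a real biquadratic morphism, then $\varphi(\{p\}\times\PP^1)$ is a line for some non-real $p$.
\end{lemma}

\begin{proof}
Write $\varphi=\alpha(s)t^2+\beta(s)t+\gamma(s)$. The identity $\ip\varphi\varphi=0$ says that
\[
\ip\alpha\alpha=\ip\alpha\beta=\ip\beta\gamma=\ip\gamma\gamma=0
\quad\text{and}\quad
2\ip\alpha\gamma=-\ip\beta\beta.
\]
Let $p\in\PP^1$ be a zero of the quartic form $\ip\beta\beta$. Then $\alpha(p),\beta(p),\gamma(p)$ span a totally isotropic subspace, whose dimension is at most two. If it were less than two, then $\varphi(p,t)$ would be a fixed vector times a quadratic form in $t$, and would have a zero. So the fiber maps onto a line in $\MS$. This line is not real, and hence neither is $p$.
\end{proof}

\begin{proposition}\label{prp:8}
Let the surface $X\subset\MS$ be the image of a real biquadratic morphism $\varphi$, and suppose that $X$ lies in no hyperplane. Then $X$ is M\"obius equivalent to the model of a sum or a product of circles.
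\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:line} to both parameters. After real affine substitutions, the fibers $s=\pm\ii$ map onto lines $L,\bar L$ and the fibers $t=\pm\ii$ map onto lines $R,\bar R$. Each of $L,\bar L$ meets each of $R,\bar R$. A non-zero linear form that vanishes on all four lines pulls back to a non-zero constant multiple of $\sigma\tau$. In particular, at most one hyperplane contains them.

\emph{Case 1: one of the lines, say $L$, has no real point.}
Then $L$ and $\bar L$ are disjoint. They span a real hyperplane, which must contain $R$ and $\bar R$. Its real points are represented by vectors $v+\bar v$ with $[v]\in L$. Such a point is not on $\MS$, since otherwise $v$ and $\bar v$ would span a real line in $\MS$. After a M\"obius transformation, the hyperplane is therefore $x_0=0$. We scale $\varphi$ so that $\varphi_0=\sigma\tau$. Then
\[
Q:=\varphi_1+\varphi_2\qi+\varphi_3\qj+\varphi_4\qk
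\]
has norm $\varphi_0^2=\sigma^2\tau^2$. A zero of $Q$ on $\PP^1\times\PP^1$ would be a zero of $\varphi$. So there is none, and $Q$ is primitive.

The norm vanishes on the line $R$, so Lemma~\ref{lem:split} splits off a factor of norm $\tau$. The cofactor has norm $\sigma^2\tau$ and is linear in $t$. At $s=\ii$ it takes the form $h_0+h_1t$ with norm identically zero, so the norm vanishes on the span of $h_0$ and $h_1$. Lemma~\ref{lem:split}, with $s$ and $t$ exchanged, splits off a factor of norm $\sigma$. The same argument splits off a second one. Thus $Q$ is the product, in some order, of linear polynomials $S,S'\in\HH[s]$ of norm $\sigma$ and $T,T'\in\HH[t]$ of norm $\tau$.

Suppose that the two factors in $s$ are separated, so that the product contains $SFS'$ with $F\in\HH[t]$ non-constant. The matrices $S(\ii)$ and $S'(\ii)$ have rank one. Hence $S(\ii)F(t)S'(\ii)$ is a fixed matrix times a scalar form of degree $\deg F$ in $t$. This form has a zero in $\PP^1$, which gives a zero of $Q$, a contradiction. So the factors in $s$ are adjacent, and by symmetry so are those in~$t$.

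It follows that $Q/\varphi_0$ is the product, in some order, of $SS'/\sigma$ and $TT'/\tau$. For real $s$, the function $SS'/\sigma=u_0+(u_1s+u_2)/\sigma$ takes values in a plane section of $S^3$. It is non-constant because $X$ is a surface, and so it parametrizes a circle. The same holds for $TT'/\tau$.

\emph{Case 2: there are real points $l\in L$ and $r\in R$.}
We claim that $l=r$. Otherwise $l\notin r^\perp$, so $L$ meets the hyperplane $r^\perp\supset R\cup\bar R$ in a single point. That point lies in $R\cap\bar R=\{r\}$. But $r\in L$ implies $l\in r^\perp$, a contradiction.

After a M\"obius transformation, $l=r=o$. The four lines then lie in $o^\perp$, and we scale $\varphi$ so that $\varphi_0-\varphi_4=\sigma\tau$. They are not coplanar, so $L$ differs from $R$ and $\bar R$. Hence all four points $(\pm\ii,\pm\ii)$ map to $o$, and $\psi:=(\varphi_1,\varphi_2,\varphi_3)$ vanishes there. On dividing $\psi$ by $\sigma$ and $\tau$, the remainder has bidegree at most $(1,1)$ and vanishes at these four points, so it is zero. Therefore
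\[
\mu\circ\varphi=\frac{\psi}{\sigma\tau}=u_0+\frac{u_1s+u_2}{\sigma}+\frac{v_1t+v_2}{\tau}
\]
with coefficients in $\R^3$. Setting $s=\ii$ in $\psi\cdot\psi=\sigma\tau(\varphi_0+\varphi_4)$ shows that $u_1\ii+u_2$ is isotropic. Thus $u_1$ and $u_2$ are orthogonal and of equal length, and they are non-zero because $X$ is a surface. Since $(s,1)/\sigma$ parametrizes a circle, so does $(u_1s+u_2)/\sigma$. The same holds for the last summand.
\end{proof}

\section{Sums and products in coordinates}\label{sec:coord}

A \emph{second quadric} through a surface in $\MS$ is a quadric other than $\MS$, possibly reducible, that contains it. In this section we compare coefficients to find the sums and products that have one. As in \cite[Appendix~B]{FLS}, the remaining sums and products are told apart by four lines.

We write quaternions as $\xi+\eta\qj$, where $\xi=x_1+x_2\qi$ and $\eta=x_3+x_4\qi$ are regarded as complex numbers. For $b,b'\in[0,1)$, put $a:=\sqrt{1-b^2}$ and $a':=\sqrt{1-b'^2}$, and let $C_b$ be the circle $\{az+b\qj:|z|=1\}$. If $e,f\geq0$ satisfy $e^2+f^2=1$ and $|z|=|w|=1$, then $(az+b\qj)(e+f\qj)(a'w+b'\qj)$ has the coordinates
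\begin{equation}\label{eq:prod}
\begin{aligned}
\xi&=aa'e\,zw-ab'f\,z-a'bf\,w-bb'e,\\
\eta&=aa'f\,z\bar w+ab'e\,z+a'be\,\bar w-bb'f.
\end{aligned}
\end{equation}
For $f=0$ this reads $\xi=aa'zw-bb'$ and $\eta=\bar w(ab'zw+a'b)$. Since $zw$ and $w$ vary independently, the pointwise product of $C_b$ and $C_{b'}$ is
\[
\{\xi+\eta\qj\in S^3:\ |\xi+bb'|=aa'\}.
\]
This set is symmetric in $b$ and $b'$, and it is a curve if $b=b'=0$. For $b\geq b'$ and $b>0$ it is a surface, whose model we denote by $Y_{b,b'}$. This model is irreducible, since it has a rational parametrization. It lies in no hyperplane, since $\xi$ traces a circle and $\eta$ can be rotated freely. By Theorem~\ref{thm:B} its degree is at least four, so it is the whole intersection of $\MS$ with the quadric $|\xi+bb'|^2=(aa')^2$. On $\MS$ this equation reads
\begin{equation}\label{eq:Y}
x_3^2+x_4^2=(b^2+b'^2)\,x_0^2+2bb'\,x_0x_1.
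\end{equation}

\begin{proposition}\label{prp:prod}
If the surface $X$ is the model of a product of circles, then either
\begin{claims}
\item an isometry of $S^3$ takes $X$ to some $Y_{b,b'}$, or
\item $X$ has no second quadric, and contains four distinct lines in the hyperplane $x_0=0$.
\end{claims}
\end{proposition}

\begin{proof}
The rotations of $S^3$ are the maps $x\mapsto g_1xg_2$ with $g_1,g_2\in S^3$, and every circle is a rotated $C_b$. So we may assume that the product is $C_b\,g\,C_{b'}$ with $g\in S^3$. Write $g=\omega(e+f\qj)\omega'$ with $e,f\geq0$ and unit complex numbers $\omega,\omega'$. Since $C_b\,\omega=\bar\omega\,C_b$ and $\omega'C_{b'}=C_{b'}\bar\omega'$, a further rotation brings the product to the form~\eqref{eq:prod}.

If $f=0$, then $|\xi+bb'|=aa'$. If $e=0$, then $|\eta+bb'|=aa'$. If $ef\neq0$ and $b=b'=0$, then $|\xi|=e$, which is the equation of $Y_{f,0}$. In these three cases (a) holds.

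Now let $ef\neq0$ and $(b,b')\neq(0,0)$. We regard $\xi,\bar\xi,\eta,\bar\eta$ as Laurent polynomials, with $\bar z=1/z$ and $\bar w=1/w$. Each contains exactly one of the four monomials $z^{\pm1}w^{\pm1}$, and no two contain the same one. Consider a relation of degree at most two among them, and remove the term $\eta\bar\eta$ using the equation of $S^3$. The coefficients of $z^{\pm2}w^{\pm2}$ show that no square occurs. The terms of degree $\pm2$ in $z$ then exclude $\xi\eta$ and $\bar\xi\bar\eta$, and those of degree $\pm2$ in $w$ exclude $\xi\bar\eta$ and $\bar\xi\eta$. Only $\xi\bar\xi$ is left, and the coefficients of $z^{\pm1}w^{\pm1}$ determine the linear terms from it. So the relation says that some scalar multiple of
\[
\xi\bar\xi+bb'e\,(\xi+\bar\xi)-bb'f\,(\eta+\bar\eta)
=\text{const}-ef\bigl(ab\,(z+\bar z)+a'b'(w+\bar w)\bigr)
\]
is constant. That scalar must be zero, and hence there is no second quadric.

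Finally, use $(x_0:\xi:\bar\xi:\eta:\bar\eta)$ as coordinates on $\PP^4$. As $z\to\infty$, the point \eqref{eq:prod} tends to $(0:a'ew-b'f:0:a'f/w+b'e:0)$, which is not constant in $w$. So $X$ contains the line $x_0=\bar\xi=\bar\eta=0$. Letting $w\to\infty$ gives the line $x_0=\bar\xi=\eta=0$. Together with their complex conjugates, these are four distinct lines.
\end{proof}

\begin{proposition}\label{prp:sum}
Let $X$ be the model of $A+B$, where the planes of the circles $A$ and $B$ are not parallel. Then $X$ has no second quadric, and every hyperplane that contains four distinct lines of $X$ passes through $o$.
\end{proposition}

\begin{proof}
After a translation, $A+B$ is parametrized by $p=uz+\bar u\bar z+vw+\bar v\bar w$ with $|z|=|w|=1$, where $u,v\in\C^3$ are non-zero and isotropic. As the planes are not parallel, $u,\bar u,v,\bar v$ represent four distinct points of the smooth conic of isotropic vectors. So any three of them are independent, and no two are orthogonal. In the coordinates $(x_0-x_4:x_1:x_2:x_3:x_0+x_4)$, the surface $X$ is parametrized by $(1:p:N)$, where
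\[
N:=p\cdot p=\text{const}+2\,(uz+\bar u\bar z)\cdot(vw+\bar v\bar w).
\]

Modulo the equation of $\MS$, a quadric through $X$ is a relation
\[
cN^2+N\ell(p)+q(p,p)+\ell'(p)+c'=0,
\]
with $\ell,\ell'$ linear and $q$ symmetric bilinear. The coefficient of $z^2w^2$ gives $c=0$. That of $z^2w$ then gives $\ell(u)=0$, so $\ell=0$ by symmetry. Those of $z^2$, $zw$ and $z\bar w$ give $q(u,u)=q(u,v)=q(u,\bar v)=0$. So $u$ is in the kernel of $q$, and $q=0$ by symmetry. Finally $\ell'=0$ and $c'=0$. Hence there is no second quadric.

After multiplication by $zw$, the map $(1:p:N)$ is a biquadratic morphism onto $X$. Indeed, it sends $(\infty,w)$ to $(0:u:2u\cdot(vw+\bar v/w))$ for $w\neq0,\infty$, and it sends $(\infty,0)$ and $(\infty,\infty)$ to $o$. The fibers $z=0$, $w=0$ and $w=\infty$ behave in the same way. The image of any other fiber projects to a complex translate of the conic $A$ or $B$, and so it is not a line.

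If a hyperplane contains four distinct lines of $X$, then its preimage is a curve of bidegree $(2,2)$ with a component mapping onto each line. These four components must be fibers. By the previous paragraph, their images pass through $o$.
\end{proof}

\section{Ring, Perseus and CH1 cyclides}\label{sec:4}

This section identifies the surfaces $Y_{b,b'}$ (Proposition~\ref{prp:4}). Its two lemmas are classical, see \cite[\S\S2.3--2.4]{PSS} and \cite{Tak}. We prove them for completeness.

Let $X\subset\MS$ be a surface of degree four. By Theorem~\ref{thm:B} it is cut out by a quadratic form $q$, which can be chosen real because $X$ is real. For $\kappa\in\R$, put $q_\kappa(x):=q(x)-\kappa\ip xx$. We say that $\kappa$ \emph{contributes} $2$ if $q_\kappa$ has signature $(2,2)$, contributes $1$ if it has signature $(2,1)$ or $(1,2)$, and contributes nothing otherwise.

\begin{lemma}\label{lem:count}
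The number $\lambda$ of $X$ is the sum of all contributions.
\end{lemma}

\begin{proof}
On the plane of a circle in $X$, the form $q$ is a multiple of $\ip xx$. So this plane lies on exactly one of the quadrics $q_\kappa=0$. That $q_\kappa$ vanishes on a real subspace of dimension three, and so it has at most two squares of each sign. Its rank is at least three, since $X$ lies in no hyperplane. Thus $\kappa$ contributes. Only finitely many $\kappa$ do so, as they are roots of $\det q_\kappa$.

Through each real point outside its vertex, a cone of signature $(2,2)$ contains two real planes, and a cone of signature $(2,1)$ or $(1,2)$ contains one. If the point is on $X$, then each of these planes either cuts $S^3$ in a circle of $X$ or touches $S^3$ at that point only. The planes form finitely many one-parameter families, so a general real point of $X$ is not a point of contact.
\end{proof}

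\begin{lemma}\label{lem:smooth}
The surface $X$ has $\lambda\geq3$ and no real singular point if and only if, after a M\"obius transformation, we can take
\begin{equation}\label{eq:diag}
q=m_1x_1^2+m_2x_2^2+m_3x_3^2+m_4x_4^2
\quad\text{with}\quad m_1,m_2<0<m_3,m_4.
\end{equation}
In that case $\lambda$ is $6$, $5$ or $4$, according as none, one or both of the equalities $m_1=m_2$ and $m_3=m_4$ hold.
\end{lemma}

\begin{proof}
Write $q(x)=\ip{Mx}{x}$ with $M$ self-adjoint. By the Jacobian criterion, the real singular points of $X$ are given by the real isotropic eigenvectors of $M$.

For \eqref{eq:diag} there is no such eigenvector, and $q_\kappa=\kappa x_0^2+\sum_i(m_i-\kappa)x_i^2$. The value $\kappa=0$ contributes $2$. The only positive value that contributes is $\min(m_3,m_4)$. It contributes $1$ if $m_3=m_4$, and $2$ otherwise. Negative values behave symmetrically, which gives the stated $\lambda$.

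Conversely, suppose that $\lambda\geq3$ and that $M$ has no real isotropic eigenvector. If $W\subset\R^5$ is invariant under $M$, then $W\cap W^\perp$ is invariant and totally isotropic. Its dimension is at most one, and so it is zero. Hence $\R^5$ is an orthogonal sum of minimal invariant subspaces, each of dimension one or two. Exactly one summand $W$ is not positive definite, and the others are one-dimensional by the spectral theorem.

We use the following observation twice. Suppose that $q_\kappa$ is indefinite on the orthogonal complement of three of the positive summands. Then $\kappa$ can contribute only if it is the median of their three eigenvalues, since otherwise $q_\kappa$ has three squares of one sign.

If $\dim W=2$, then $M|_W$ has no real eigenvalue. So $q_\kappa|_W$ is never degenerate, and it is always indefinite because it is so for large $\kappa$. The observation gives $\lambda\leq2$, a contradiction.

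So $M$ is diagonal after a M\"obius transformation. Subtracting a multiple of $\ip xx$, we obtain $q=\sum_{i=1}^4m_ix_i^2$. No $m_i$ is zero, as there is no isotropic eigenvector. Both signs occur, as $X$ has real points. Suppose that one sign occurs three times, say $m_1<0<m_2,m_3,m_4$. For $\kappa\leq0$ the form $q_\kappa$ has three positive squares, and for $\kappa>0$ it is indefinite in $x_0,x_1$. Again the observation gives $\lambda\leq2$. Thus each sign occurs twice.
\end{proof}

\begin{proposition}\label{prp:4}
Up to M\"obius equivalence, the models of ring, Perseus and CH1 cyclides are exactly the surfaces $Y_{b,b'}$ with $b'=0$, with $0<b'<b$, and with $b'=b$, respectively.
\end{proposition}

\begin{proof}
First let $b'<b$. In the new M\"obius coordinates
\[
x_0':=\frac{bx_0+b'x_1}{\sqrt{b^2-b'^2}},\qquad
x_1':=\frac{b'x_0+bx_1}{\sqrt{b^2-b'^2}},
\]
the right-hand side of \eqref{eq:Y} is $b^2x_0'^2-b'^2x_1'^2$. Renaming these coordinates $x_0,x_1$ and eliminating $x_0^2$, we obtain
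\[
q=(b'^2-b^2)\,x_1^2-b^2x_2^2+(1-b^2)(x_3^2+x_4^2).
\]
As $b$ and $b'$ vary, these are exactly the forms \eqref{eq:diag} with $m_2\leq m_1$, $m_3=m_4$ and $m_3-m_2=1$. Every form \eqref{eq:diag} with $m_1=m_2$ or $m_3=m_4$ becomes one of them after permuting coordinates and multiplying by a non-zero real number. Moreover, $m_1=m_2$ exactly when $b'=0$. Lemma~\ref{lem:smooth} now settles the ring and Perseus cyclides.

Next let $b'=b$, so that \eqref{eq:Y} reads $x_3^2+x_4^2=2b^2x_0(x_0+x_1)$. The stereographic projection $p=(x_2,x_3,x_4)/(x_0+x_1)$ satisfies $1+p\cdot p=2x_0/(x_0+x_1)$. It therefore takes $Y_{b,b}$ to
\[
(a/b)^2\,(p_2^2+p_3^2)-p_1^2=1.
\]
Since $a/b$ takes all positive values, every one-sheeted hyperboloid of revolution is similar to one of these. It remains to count the circles, using
\[
q_\kappa=(1-\kappa)(x_3^2+x_4^2)-\kappa x_2^2+(x_0+x_1)\bigl((\kappa-2b^2)x_0-\kappa x_1\bigr).
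\]
For $\kappa=b^2$ the last term is $-b^2(x_0+x_1)^2$, so this value contributes $2$. For all other $\kappa$ the last term has signature $(1,1)$. Among these values only $\kappa=1$ contributes, and it contributes $1$. Hence $\lambda=3$.
\end{proof}

\section{The proof of Theorem II}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
Let $X$ be the model of $Z$. Assertion (a) is part of Theorem~\ref{thm:A}.

(b) If $d=2$, then $X$ is a hyperplane section by Theorem~\ref{thm:B}. So $Z$ is M\"obius equivalent to a plane, which is $A+B$ for any two circles in it. If $d=8$, apply Theorem~\ref{thm:A} and Proposition~\ref{prp:8}.

(c) Here $d\in\{2,4\}$, so $X$ has a second quadric by Theorem~\ref{thm:B}. Each $Y_{b,b'}$ is the model of a product. By Proposition~\ref{prp:prod}, it follows that $X$ is M\"obius equivalent to the model of a product if and only if it is M\"obius equivalent to some $Y_{b,b'}$. Now apply Proposition~\ref{prp:4}.

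(d) If the planes of the two circles are parallel, then $Z$ is a plane. So $d=2$, and (c) excludes a product. Otherwise, $X$ has no second quadric by Proposition~\ref{prp:sum}, and hence $d\neq4$. If $X$ were M\"obius equivalent to the model of a product, then Proposition~\ref{prp:prod}(b) would give four distinct lines of $X$ in a hyperplane that contains no real point of $\MS$. This contradicts Proposition~\ref{prp:sum}.
\end{proof}

\end{document}
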